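\documentclass[reqno, oneside, 12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Discrepancy of reduced quadratic irrationals]{The discrepancy of reduced quadratic irrationals of fixed discriminant}
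\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There are $D^{1/2+o(1)}$ reduced quadratic irrationals of fundamental discriminant $D$. By Duke's theorem they become equidistributed, jointly with their conjugates. We prove that the error in counting them in a box is $O(D^{5/12+\ep})$, uniformly over all boxes. This is the exponent known for a single smooth test function, so the sharp cutoff costs nothing. Any smaller exponent would imply a sub-Weyl bound for quadratic twists. We also prove, unconditionally, that the exact exponent in mean square over $D$ is $\frac14$. As an application we obtain a Gauss--Kuzmin law for the periods of continued fractions which is uniform over all words.
\end{abstract}
\maketitle

\section{Introduction}

Let $D>0$ be a non-square discriminant. We collect the ordered pairs of roots of the integral binary quadratic forms of discriminant $D$ in the set
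\[
\Lambda_D=\left\{\Big(\frac{-b+\sqrt D}{2a},\frac{-b-\sqrt D}{2a}\Big):\ a,b,c\in\Z,\ b^2-4ac=D\right\}.
\]
It is a discrete subset of the space $Y$ of ordered pairs of distinct points of $\PP^1(\R)$, which is the space of oriented geodesics in the hyperbolic plane. We give $Y$ the invariant measure $dm=dx\,dy/(x-y)^2$. Modulo $\PSL_2(\Z)$, the set $\Lambda_D$ is a finite family of oriented closed geodesics. Let $c_D$ be $3/\pi^2$ times their total length. If $D$ is fundamental, then
\begin{equation}\label{cD}
c_D=\frac6{\pi^2}\sqrt D\,L(1,\chi_D)=\frac{12}{\pi^2}h(D)\log\eta_D,
\end{equation}
where $h(D)$ and $\eta_D$ are the class number and the fundamental unit of $\Q(\sqrt D)$.

\begin{definition}\label{DefDisc}
A \emph{box} is a product of two arcs of $\PP^1(\R)$ with disjoint closures. Put $\cR=[1,\infty]\times[-1,0]$ and
\[
E_D(B)=\#(\Lambda_D\cap B)-c_D\,m(B),\qquad \Delta(D)=\sup_{\text{boxes }B\subset\cR}|E_D(B)|.
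\]
\end{definition}

The points of $\Lambda_D\cap\cR$ are the pairs $(w,w')$, where $w$ is a reduced quadratic irrational and $w'$ is its conjugate. So $\Delta(D)$ is the unnormalized discrepancy of this finite set.

The estimate $\Delta(D)=o(c_D)$ is Linnik's problem for the one-sheeted hyperboloid. It was solved by Skubenko under a splitting condition (see \cite{Linnik}) and by Duke \cite{Duke} for all fundamental $D$; see also \cite{ELMV}. The question addressed here is the true size of $\Delta(D)$.

For a fixed smooth test function, the Weyl-strength bounds of Conrey and Iwaniec \cite{CI} and Young \cite{Young} give a relative error $D^{-1/12+\ep}$. Humphries \cite{HumW} obtained this rate for Lipschitz functions on the modular surface. Luo, Rudnick and Sarnak \cite{LRS} computed the variance over $D$ for fixed cuspidal test functions. In the known results with sharp cutoffs, smoothing uses up part of the saving; see \cite{Hum,Baier} for discs and \cite{AD} for sums of Kloosterman sums. Boxes require the unit tangent bundle. There Jung and Sardari \cite{JS} proved an effective form of Duke's theorem, with a saving $D^{-25/512+\ep}$ at the cost of six derivatives. After smoothing, it yields
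\[
\Delta(D)\ll_\ep D^{\frac12-\frac{25}{3584}+\ep}.
\]
Bykovskii and Ustinov \cite{BU} obtained a power saving in Hooley's problem on a square plus a product, which is a count of this type in one particular non-compact region.

We show that for boxes no loss occurs. Below, $\pi$ is a holomorphic or Maass Hecke cusp form of level one, and all $L$-functions have center $\frac12$.

\begin{theorem}\label{mainThm}
For every fundamental discriminant $D>1$ we have
\begin{equation}\label{upper}
\Delta(D)\ll_\ep D^{\frac5{12}+\ep}.
\end{equation}
The generalized Lindel\"of hypothesis implies $\Delta(D)\ll_\ep D^{\frac14+\ep}$. In the other direction, for each $\pi$ with $L(\frac12,\pi)\neq0$ we have
\begin{equation}\label{lower}
\Delta(D)\gg_\pi D^{\frac14}L(\tfrac12,\pi\times\chi_D)^{\frac12}.
\end{equation}
\end{theorem}

\begin{remark}
Three comments are in order.
\begin{itemize}
\item By Siegel's theorem, \eqref{upper} gives an asymptotic formula in every box $B\subset\cR$ with $m(B)\geq D^{-1/12+\ep}$, however thin $B$ is.
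\item The choice of $\cR$ is immaterial. By Lemma~\ref{transfer}, $E_D(B)\ll_{\mathcal K}\Delta(D)$ for all boxes $B$ in any compact set $\mathcal K\subset Y$.
\item The cusp form of weight $12$ satisfies the hypothesis of \eqref{lower}. So an exponent below $\frac5{12}$ in \eqref{upper} would beat the Weyl bound for all its real quadratic twists, and the exponent $\frac14$ would give the Lindel\"of bound for them. We do not prove either of these.
\end{itemize}
\end{remark}

In mean square we determine the exponent without any hypothesis. Throughout, sums over $D$ run over fundamental discriminants $D>1$.

\begin{theorem}\label{meanThm}
As $X\to\infty$,
\[
X^{\frac32}\ll\sum_{D\leq X}\Delta(D)^2\ll_\ep X^{\frac32+\ep}.
\]
\end{theorem}

The bound \eqref{upper} extends to every non-square discriminant, in the following stronger form.

\begin{theorem}\label{orderThm}
For a fundamental discriminant $D>1$ and an integer $f\geq1$,
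\[
\Delta(Df^2)\ll_\ep D^{\frac5{12}}f^{\frac{39}{64}}(Df)^\ep.
\]
\end{theorem}

The reason that no loss occurs is geometric. The Casimir operator acts on $Y$ as a multiple of the wave operator $(x-y)^2\partial_x\partial_y$, and the sides of a box are its characteristics. A bump of size $T_1^{-1}\times T_2^{-1}$ therefore involves only about $T_1T_2$ automorphic representations, and its squared norm is about $(T_1T_2)^{-1}$. These two factors cancel. The bump does involve vectors of weight up to $\max(T_1,T_2)$, so we need a bound for periods which is uniform in the weight.

\subsection{Application}
For fundamental $D$, the reduced irrationals have purely periodic continued fractions and fall into $h(D)$ cycles. Let $\ell(D)=\#(\Lambda_D\cap\cR)$ be the sum of the period lengths of these cycles. For a finite word $\mathbf a$ of positive integers, let $\ell(D;\mathbf a)$ be the number of reduced $w$ whose expansion begins with $\mathbf a$. This is the number of cyclic occurrences of $\mathbf a$ in the periods. Let $I_{\mathbf a}\subset[0,1]$ be the interval of numbers $[0;\mathbf a,\dots]$.

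Gauss--Kuzmin laws with power savings are known when all quadratic irrationals are taken together and ordered by the length of the geodesic \cite{Boca,Ustinov}. The next result concerns one discriminant, as Porter's theorem \cite{Porter} concerns one denominator.

\begin{corollary}\label{GK}
For every fundamental discriminant $D>1$, uniformly in $\mathbf a$,
\begin{align*}
\ell(D)&=\frac{12\log2}{\pi^2}\,h(D)\log\eta_D+O_\ep\big(D^{\frac5{12}+\ep}\big),\\
\ell(D;\mathbf a)&=\frac{\ell(D)}{\log2}\int_{I_{\mathbf a}}\frac{du}{1+u}+O_\ep\big(D^{\frac5{12}+\ep}\big).
\end{align*}
For small $\ep>0$, both errors are $O(D^{\frac14+\ep})$ for all but $O_\ep(X^{1-\ep})$ of the $D\leq X$.
\end{corollary}

Since $I_{\mathbf a}$ has length $\asymp q^{-2}$, where $q$ is the denominator of $[0;\mathbf a]$, every word with $q\leq D^{1/24-\ep}$ occurs with its expected frequency. For almost all $D$ this range extends to $q\leq D^{1/8-\ep}$.

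Section~2 sets up the notation and compares arbitrary boxes with those in $\cR$. Section~3 quotes the period formulas and moment bounds that we use, and extends the period bounds to all weights. In Section~4 we estimate a spectral average of $L$-values, first for each $D$ and then in the mean. The theorems are proved in Section~5.

\section{Background}

Let $G=\PSL_2(\R)$, $\Gamma=\PSL_2(\Z)$ and $a_t=\begin{psmallmatrix}e^{t/2}&0\\0&e^{-t/2}\end{psmallmatrix}$. The map $g\mapsto(g\infty,g0)$ identifies $G/\{a_t\}$ with $Y$. For $\omega\in Y$ let $g_\omega\in G$ be any preimage. We use the Haar measure $dg=dm\,dt$, for which $\Gamma\backslash G$ has volume $\pi^2/3$. The height of $g$ is $\hgt(g)=\max_{\gamma\in\Gamma}\im(\gamma gi)$.

\subsection{Closed geodesics}
Each $\Gamma$-orbit in $\Lambda_D$ gives a closed orbit $t\mapsto\Gamma g_\omega a_t$. Let $P_D$ be the sum of the measures $dt$ on these orbits. Its total mass is $\frac{\pi^2}3c_D$. Put
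\[
P_D^0(\Phi)=P_D(\Phi)-c_D\int_{\Gamma\backslash G}\Phi\,dg.
\]
For $F\in C_c(Y)$ write $E_D(F)=\sum_{\omega\in\Lambda_D}F(\omega)-c_D\int F\,dm$. If $\phi\in C_c(G)$, unfolding gives (see \cite[\S2.4]{ELMV})
\begin{equation}\label{unfold}
P_D^0(\Phi)=E_D(F),\quad\text{where}\quad \Phi(g)=\sum_{\gamma\in\Gamma}\phi(\gamma g),\quad F(\omega)=\int_\R\phi(g_\omega a_t)\,dt.
\end{equation}
The set $\Lambda_D$ and the measure $m$ are invariant under $\Gamma$ and under the two maps
\begin{equation}\label{symm}
(x,y)\mapsto(y,x),\qquad (x,y)\mapsto(-x,-y).
\end{equation}
On forms, these maps send $(a,b,c)$ to $(-a,-b,-c)$ and to $(-a,b,-c)$.

\begin{lemma}\label{transfer}
For every $g\in G$ and every box $B\subset g\cR$ we have $E_D(B)\ll\hgt(g)\Delta(D)$, with an absolute constant.
\end{lemma}
\begin{proof}
Let $\mathcal U\subset Y$ be the open set where $y\neq\infty$ and $|x-y|>2$, with $x=\infty$ allowed. Suppose that $B=I\times J\subset\mathcal U$ and that $J$ has length $l$. Cut $J$ at the integers and translate each piece into $[-1,0]$. The corresponding translate of $I$ lies in $[1,\infty]\cup(-\infty,-2]$. The map $z\mapsto-1-z$ preserves $[-1,0]$ and sends the second of these arcs into the first. Hence
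\begin{equation}\label{inU}
|E_D(B)|\leq2(l+2)\Delta(D).
\end{equation}

In the lemma we may assume that $gi=x_0+iy_0$ lies in the standard fundamental domain, so that $\hgt(g)=y_0$. Then $g$ is a rotation about $i$ followed by $z\mapsto x_0+y_0z$. Rotations preserve the chordal distance between the two arcs of $\cR$. So there is an absolute $C$ such that $|x-y|\geq y_0/C$ on $g\cR$, and one of the two arcs of $g\cR$ is a real interval of length at most $Cy_0$. If $y_0>2C$, we apply \eqref{inU}, after exchanging the coordinates if necessary.

If $y_0\leq2C$, then $g\cR$ lies in a fixed compact set $\mathcal K$. For a real indefinite binary form of discriminant $d$, the infimum of its absolute value on $\Z^2\setminus\{0\}$ is at most $\sqrt{d/5}$ \cite[Chapter II]{Cassels}. The form is therefore equivalent to one whose roots are more than $2$ apart. So a symmetry moves any given point of $Y$ into $\mathcal U$. By compactness, there is a finite partition of $\PP^1(\R)$ into arcs with the following property: each product of two of these arcs which meets $\mathcal K$ is moved by a symmetry to a box in $\mathcal U$ with $l\leq1$. We cut $B$ along this partition and apply \eqref{inU} to each piece.
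\end{proof}

\subsection{Differential operators}
Let $H$, $U^+$, $U^-$ be the left-invariant vector fields on $G$ attached to $\frac12\begin{psmallmatrix}1&0\\0&-1\end{psmallmatrix}$, $\begin{psmallmatrix}0&1\\0&0\end{psmallmatrix}$, $\begin{psmallmatrix}0&0\\1&0\end{psmallmatrix}$. The Casimir operator, the generator of rotations, and the raising and lowering operators are
\[
\Omega=-H^2-\tfrac12(U^+U^-+U^-U^+),\qquad\Theta=U^+-U^-,\qquad R^\pm=H\pm\tfrac i2(U^++U^-).
\]
For $uv<1$ we use the coordinates
\begin{equation}\label{coords}
g(u,v,t)=(1-uv)^{-\frac12}\begin{pmatrix}1&v\\u&1\end{pmatrix}a_t.
\end{equation}
This element lies over $(x,y)=(1/u,v)$. Thus $dm=du\,dv/(1-uv)^2$, and $\cR$ becomes the square $0\leq u\leq1$, $-1\leq v\leq0$. If $g=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$, then $u=c/a$, $v=b/d$ and $e^t=a/d$. Differentiating these expressions gives
\begin{equation}\label{fields}
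H=\partial_t,\quad U^+=e^t\big((1-uv)\partial_v-u\partial_t\big),\quad U^-=e^{-t}\big((1-uv)\partial_u+v\partial_t\big).
\end{equation}
In particular, $\Omega$ contains neither $\partial_u^2$ nor $\partial_v^2$.

\subsection{Automorphic forms}
We recall the decomposition of $L^2(\Gamma\backslash G)$; see for example \cite{LRS,JS}. From now on $\pi$ ranges over three families.
\begin{itemize}
\item[(a)] Hecke--Maass cusp forms with eigenvalue $\nu_\pi=\frac14+r^2$. In level one, $r>2$. Put $n_\pi=0$ and $t_\pi=r$.
\item[(b)] Holomorphic Hecke cusp forms of weight $2k$, so $k\geq6$. Put $\nu_\pi=k(1-k)$ and $n_\pi=t_\pi=k$.
\item[(c)] Eisenstein series $E(z,\frac12+ir)$ with $r>0$. Put $\nu_\pi=\frac14+r^2$ and $n_\pi=0$.
\end{itemize}
A cusp form is called \emph{even} if it is an even Maass form, or if it is holomorphic with $k$ even. For the other cusp forms, $L(\frac12,\pi)=0$. There are $O(T^2)$ cusp forms with $t_\pi\leq T$, and $1+|\nu_\pi|\asymp t_\pi^2$.

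Each $\pi$ gives functions $\varphi_{\pi,n}$ on $\Gamma\backslash G$, indexed by $|n|\geq n_\pi$, with
\[
\Omega\varphi_{\pi,n}=\nu_\pi\varphi_{\pi,n},\qquad\Theta\varphi_{\pi,n}=2in\varphi_{\pi,n}.
\]
In (a) and (b) they have norm one, and in (b) we take $\varphi_{\pi,-n}=\overline{\varphi_{\pi,n}}$. In (c), $\varphi_{\pi,n}$ is the Eisenstein series of weight $2n$. Up to factors of modulus one,
\begin{equation}\label{raise}
R^+\varphi_{\pi,n}=\beta_n\varphi_{\pi,n+1},\quad R^-\varphi_{\pi,n}=\beta_{n-1}\varphi_{\pi,n-1},\quad\text{where }\beta_n=\sqrt{\nu_\pi+n(n+1)}.
\end{equation}
Let $d\pi$ be counting measure on (a) and (b), and the appropriate constant multiple of $dr$ on (c). For $\Phi\in C_c^\infty(\Gamma\backslash G)$,
\begin{equation}\label{spectral}
\Phi=\frac3{\pi^2}\int_{\Gamma\backslash G}\Phi\,dg+\int\sum_{|n|\geq n_\pi}\langle\Phi,\varphi_{\pi,n}\rangle\varphi_{\pi,n}\,d\pi.
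\end{equation}
The convergence is absolute and locally uniform, and Parseval's identity holds.

\section{Period formulas}

In Sections 3 and 4, $D>1$ is fundamental. For cusp forms and for Eisenstein series respectively, define
\[
\cL_D(\pi)=\frac{L(\frac12,\pi)L(\frac12,\pi\times\chi_D)}{L(1,\ad\pi)},\qquad
\cL_D(\pi)=\left|\frac{\zeta(\frac12+ir)L(\frac12+ir,\chi_D)}{\zeta(1+2ir)}\right|^2.
\]
The formulas below are due to Hecke for Eisenstein series, to Katok--Sarnak \cite{KS} and Baruch--Mao \cite{BM} for Maass forms (see \cite[\S5]{DIT} for both cases), and to Kohnen--Zagier \cite{KZ} and Kohnen \cite{Kohnen} for holomorphic forms. We have expressed the Petersson norms through $L(1,\ad\pi)$.

\begin{theorem}\label{periods}
There are absolute constants $C_1,\dots,C_5>0$ with the following properties.
\begin{itemize}
\item[(1)] For an even Maass form ($j=1$) or an Eisenstein series ($j=2$),
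\[
|P_D(\varphi_{\pi,0})|^2=C_j\sqrt D\,\frac{|\Gamma(\frac14+\frac{ir}2)|^4}{|\Gamma(\frac12+ir)|^2}\,\cL_D(\pi).
\]
\item[(2)] For an even holomorphic form,
\[
|P_D(\varphi_{\pi,k})|^2=C_3\sqrt D\,\frac{\Gamma(k)}{\Gamma(k+\frac12)}\,\cL_D(\pi).
\]
\item[(3)] For an even Maass form, there is a Maass cusp form
\[
\Psi(z)=\sum_{n\neq0}b(n)W_{\frac14\sgn n,\frac{ir}2}(4\pi|n|y)e^{2\pi inx}
\]
of weight $\frac12$ and norm one on $\Gamma_0(4)$, such that for all $D$
\[
D|b(D)|^2=C_4\cosh(\pi r)\,|\Gamma(\tfrac14+\tfrac{ir}2)|^2\,\frac{L(\frac12,\pi\times\chi_D)}{L(1,\ad\pi)}.
\]
\item[(4)] For an even holomorphic form, there is a cusp form $\sum_{n\geq1}b(n)e^{2\pi inz}$ of weight $k+\frac12$ and norm one, in the plus space of $\Gamma_0(4)$ and with Shimura lift $\pi$, such that for all $D$ and also for $D=1$
\[
\frac{\Gamma(k-\frac12)}{(4\pi D)^{k-\frac12}}|b(D)|^2=\frac{C_5}{2k-1}\cdot\frac{L(\frac12,\pi\times\chi_D)}{L(1,\ad\pi)}.
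\]
\end{itemize}
\end{theorem}

In particular $\cL_D(\pi)\geq0$. We need the following known estimates, in which the sums over $\pi$ run over cusp forms.

\begin{proposition}\label{moments}
For $T,X\geq1$ and $r\in\R$ we have
\begin{align}
\sum_{t_\pi\leq T}L(\tfrac12,\pi\times\chi_D)^3&\ll_\ep DT^2(DT)^\ep,\label{cubic}\\
\sum_{t_\pi\leq T}L(\tfrac12,\pi\times\chi_D)^2&\ll_\ep(T^2+DT)(DT)^\ep\qquad\text{(also for $D=1$)},\label{second}\\
L(\tfrac12+ir,\chi_D)&\ll_\ep\big(D(1+|r|)\big)^{\frac16+\ep}\qquad\text{(also for $D=1$)},\label{weyl}\\
\sum_{D\leq X}|L(\tfrac12+ir,\chi_D)|^4&\ll_\ep\big(X(1+|r|)\big)^{1+\ep}.\label{HB}
\end{align}
Moreover $L(1,\ad\pi)\gg_\ep t_\pi^{-\ep}$ and $1/\zeta(1+2ir)\ll\log(2+|r|)$.
\end{proposition}

The bound \eqref{cubic} is Young's theorem \cite{Young} for odd $D$. For even $D$ we rely on its extension in \cite[Appendix A]{AD}; see also \cite{AW}. The bound \eqref{second} is the standard consequence of the approximate functional equation, which has length $(DT)^{1+\ep}$, and the spectral large sieve \cite[Theorem 2]{DI}. For \eqref{weyl} see \cite{PY}, for \eqref{HB} see \cite[Theorem 2]{HB}, and for the adjoint $L$-value see \cite{HL}.

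\subsection{Periods in every weight}
Theorem~\ref{periods} treats the lowest weight only. The other weights are reached through a recurrence which comes from invariance under the geodesic flow. This device is used in \cite{LRS}. What we need from it is square-summability up to an arbitrarily small power of the weight, with a constant independent of $\pi$.

\begin{lemma}\label{allweights}
For $\delta>0$, uniformly in $\pi$ and $D$,
\[
\sum_{|n|\geq n_\pi}\frac{|P_D(\varphi_{\pi,n})|^2}{(1+|n|)^\delta}\ll_\delta\sqrt D\,\cL_D(\pi).
\]
\end{lemma}
\begin{proof}
Write $p_n=|P_D(\varphi_{\pi,n})|$. We have $P_D(H\varphi)=0$ for every smooth $\varphi$, and $2H=R^++R^-$. Taking $\varphi=\varphi_{\pi,n+1}$ and using \eqref{raise} gives
\begin{equation}\label{recur}
\beta_{n+1}p_{n+2}=\beta_np_n.
\end{equation}
In case (b), the choice $\varphi=\varphi_{\pi,k}$ gives $p_{k+1}=0$.

By the first symmetry in \eqref{symm}, $P_D$ is invariant under right translation by $\exp(\frac\pi2\Theta)$. This translation multiplies $\varphi_{\pi,n}$ by $(-1)^n$, so $p_n=0$ for odd $n$. The second symmetry gives $p_0=0$ for odd Maass forms. Next, $p_{-n}=p_n$. In case (b) this follows by conjugation, and in the other cases from \eqref{recur} and $\beta_{-n-1}=\beta_n$. Together these facts show that all $p_n$ vanish for a cusp form which is not even.

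For the remaining $\pi$ we need only consider even $n\geq n_\pi$. We have $\beta_0\asymp1+r$ in cases (a) and (c), and $\beta_k=\sqrt{2k}$ in case (b). So Theorem~\ref{periods} and Stirling's formula give
\begin{equation}\label{bottom}
\beta_{n_\pi}p_{n_\pi}^2\asymp\sqrt D\,\cL_D(\pi)
\end{equation}
with absolute constants. By \eqref{recur},
\[
\beta_{n+2}p_{n+2}^2=\frac{\beta_n\beta_{n+2}}{\beta_{n+1}^2}\cdot\beta_np_n^2.
\]
Put $\xi=n+\frac32$ and $\rho=\nu_\pi-\frac14$. Then $\beta_n^2=(\xi-1)^2+\rho$, and
\[
\left(\frac{\beta_n\beta_{n+2}}{\beta_{n+1}^2}\right)^2=1+\frac{2\rho+1-2\xi^2}{(\xi^2+\rho)^2}\leq1+\frac1{2\xi^2}.
\]
Indeed, the fraction is negative when $\rho\leq0$, and $(\xi^2+\rho)^2\geq4\xi^2\rho$ when $\rho>0$. The product of these factors over $n$ is bounded by an absolute constant. Hence $\beta_np_n^2\ll\sqrt D\,\cL_D(\pi)$ for all $n\geq n_\pi$.

Finally, $\beta_n\geq n-n_\pi+\frac12$. This is clear in cases (a) and (c), and in case (b) it follows from $\beta_n^2=(n+k)(n-k+1)$. The lemma follows because $\sum_{j\geq0}(j+\frac12)^{-1}(1+j)^{-\delta}$ converges.
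\end{proof}

\section{Bounds on $V_\delta(D)$}

\begin{setting}\label{setV}
Fix $0<\delta<\frac14$ and define
\[
V_\delta(D)=\int\frac{\cL_D(\pi)}{(1+|\nu_\pi|)^{1+\delta}}\,d\pi.
\]
In Sections 4 and 5, implied constants may depend on $\delta$ and $\ep$. We may assume that $\ep$ is small in terms of $\delta$.
\end{setting}

\begin{lemma}\label{Vindividual}
We have $V_\delta(D)\ll D^{\frac13+\ep}$. Under the generalized Lindel\"of hypothesis, $V_\delta(D)\ll D^\ep$.
\end{lemma}
\begin{proof}
Apply H\"older's inequality with exponents $3,2,6$ to $L(\frac12,\pi\times\chi_D)$, $L(\frac12,\pi)$ and $1$. By \eqref{cubic} and \eqref{second},
\[
\sum_{t_\pi\leq T}\cL_D(\pi)\ll D^{\frac13}T^2(DT)^\ep.
\]
We divide by $T^{2+2\delta}$ and sum over dyadic $T$. For Eisenstein series, \eqref{weyl} gives $\cL_D(\pi)\ll D^{\frac13+\ep}(1+r)^{\frac23+\ep}$, which is integrable against $(1+r)^{-2}$. The Lindel\"of hypothesis removes the factor $D^{\frac13}$ from both estimates.
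\end{proof}

\subsection{The average over $D$}
Here we need a first moment of quadratic twists which is uniform in the weight and in the eigenvalue. We get it by applying Hecke's classical argument, in the form of \cite[Theorem 3.2]{Iwaniec}, in half-integral weight.

\begin{lemma}\label{whittaker}
For $\tau\geq1$ put $A=\Gamma(-2i\tau)/\Gamma(\frac14-i\tau)$. Then, with an absolute constant,
\[
\int_{\tau/e}^\tau W_{\frac14,i\tau}(y)^2\,\frac{dy}{y^2}\gg|A|^2.
\]
\end{lemma}
\begin{proof}
Write $W_{\frac14,i\tau}(e^s)=e^{s/2}w(s)$. The function $w$ is real, and Whittaker's equation becomes
\[
w''+qw=0,\qquad q(s)=\tau^2+\tfrac14e^s-\tfrac14e^{2s}.
\]
For $s\leq\log\tau$ we have $q\asymp\tau^2$, and $\int_{-\infty}^{\log\tau}|q'|/q\,ds\ll1$. The energy $\mathcal E=(w')^2+qw^2$ satisfies $|\mathcal E'|=|q'|w^2\leq(|q'|/q)\mathcal E$. By \cite[(13.14.33)]{dlmf},
\[
w(s)=2\re\big(Ae^{i\tau s}M(e^s)\big),
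\]
where $M$ is entire and $M(0)=1$. So $\mathcal E(s)\to4\tau^2|A|^2$ as $s\to-\infty$, and therefore $\mathcal E\asymp\tau^2|A|^2$ for all $s\leq\log\tau$.

Let $\vartheta\geq0$ be a translate of a fixed smooth bump, supported in $[\log\tau-1,\log\tau]$. Since $(w^2)''=2(w')^2-2qw^2$, integration by parts gives
\[
\tau^2|A|^2\ll\int\vartheta\mathcal E\,ds=\int\big(2q\vartheta+\tfrac12\vartheta''\big)w^2\,ds\ll\tau^2\int_{\log\tau-1}^{\log\tau}w^2\,ds.
\]
The last integral is the one in the lemma.
\end{proof}

\begin{lemma}\label{firstmoment}
For every even cusp form $\pi$ and $X\geq1$, with an absolute constant,
\[
\sum_{D\leq X}\frac{L(\frac12,\pi\times\chi_D)}{L(1,\ad\pi)}\ll X+t_\pi.
\]
\end{lemma}
\begin{proof}
Take $\Psi$ from Theorem~\ref{periods}(3), or put $\Psi(z)=y^{\frac k2+\frac14}\sum b(n)e^{2\pi inz}$ in the holomorphic case. A $\Gamma_0(4)$-orbit has $O(1+1/y_0)$ points in the region $0\leq x<1$, $y>y_0$ \cite[Lemma 2.10]{Iwaniec}. Hence
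\begin{equation}\label{hecke}
\int_{y_0}^\infty\int_0^1|\Psi(z)|^2\,\frac{dx\,dy}{y^2}\ll1+\frac1{y_0}.
\end{equation}
We apply Parseval's identity in $x$ and keep only the fundamental indices $D\leq X$.

In the Maass case take $\tau=r/2$ and $y_0=\tau/(4\pi eX)$. By Lemma~\ref{whittaker}, the index $D$ contributes $\gg D|b(D)|^2|A|^2$ to \eqref{hecke}. By Theorem~\ref{periods}(3), this equals
\[
C_4\cosh(\pi r)|\Gamma(ir)|^2\,\frac{L(\frac12,\pi\times\chi_D)}{L(1,\ad\pi)}\asymp\frac1r\cdot\frac{L(\frac12,\pi\times\chi_D)}{L(1,\ad\pi)}.
\]

In the holomorphic case take $y_0=k/(16\pi X)$. The index $D$ contributes at least
\[
\frac{|b(D)|^2}{(4\pi D)^{k-\frac12}}\int_{k/4}^\infty e^{-y}y^{k-\frac32}\,dy\geq\frac12\cdot\frac{\Gamma(k-\frac12)}{(4\pi D)^{k-\frac12}}|b(D)|^2\asymp\frac1k\cdot\frac{L(\frac12,\pi\times\chi_D)}{L(1,\ad\pi)}.
\]
The first step is Chebyshev's inequality for the gamma distribution with mean and variance $k-\frac12$, using $k\geq6$.

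In both cases the right side of \eqref{hecke} is $O(1+X/t_\pi)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Vaverage}
We have $\sum_{D\leq X}V_\delta(D)\ll X^{1+\ep}$.
\end{lemma}
\begin{proof}
For the cusp forms it suffices to show that, for all $T\geq1$,
\[
\sum_{D\leq X}\sum_{t_\pi\leq T}\cL_D(\pi)\ll XT^{2+\ep}.
\]
If $T\leq X$, Lemma~\ref{firstmoment} bounds the left side by $O\big(X\sum_{t_\pi\leq T}L(\frac12,\pi)\big)$, and we use Cauchy--Schwarz and \eqref{second} with $D=1$. If $T>X$, then Cauchy--Schwarz and \eqref{second} show that each inner sum is $O(T^{2+\ep})$.

For Eisenstein series, use \eqref{weyl} for $\zeta$, and use \eqref{HB} with Cauchy--Schwarz. This gives $\sum_{D\leq X}\cL_D(\pi)\ll X^{1+\ep}(1+r)^{\frac56+\ep}$, which is integrable against $(1+r)^{-2}$.
\end{proof}

\section{Proof of Theorems~\ref{mainThm}, \ref{meanThm} and \ref{orderThm}}

The first two theorems rest on the following pair of estimates for fundamental $D$.

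\begin{proposition}\label{upperProp}
We have $\Delta(D)\ll1+D^{\frac14+2\delta}V_\delta(D)^{\frac12}$.
\end{proposition}

\begin{proposition}\label{lowerProp}
For every even cusp form $\pi$ we have $\Delta(D)^2\gg_\pi\sqrt D\,\cL_D(\pi)$.
\end{proposition}

Let us deduce the theorems before proving the propositions. Since $\delta$ is arbitrary, Proposition~\ref{upperProp} with Lemmas~\ref{Vindividual} and \ref{Vaverage} gives all the upper bounds in Theorems~\ref{mainThm} and \ref{meanThm}. Proposition~\ref{lowerProp} gives \eqref{lower}.

For the lower bound in Theorem~\ref{meanThm}, let $\pi$ be the cusp form of weight $12$. The form in Theorem~\ref{periods}(4) has $b(1)\neq0$ \cite{KZ}, so $L(\frac12,\pi)\neq0$. Put
\[
\alpha(n)=|b(n)|^2n^{-11/2},\qquad S(X)=\alpha(1)+\sum_{D\leq X}\alpha(D).
\]
Then $\alpha(D)$ is a fixed positive multiple of $\cL_D(\pi)$. The Rankin--Selberg method gives $\sum_{n\leq X}\alpha(n)\asymp X$, so $S(X)\ll X$. The Shimura relations and Deligne's bound give $\alpha(Df^2)\ll\alpha(D)f^{1/2}$, also for $D=1$. Hence for any $Z\geq1$,
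\[
X\ll\sum_{f\leq\sqrt X}f^{\frac12}S(X/f^2)\ll Z^{\frac32}S(X)+XZ^{-\frac12}.
\]
A large fixed $Z$ gives $S(X)\gg X$. Therefore $S(X)-S(\kappa X)\gg X$ for a small fixed $\kappa>0$. Summing Proposition~\ref{lowerProp} over $\kappa X<D\leq X$ completes the proof of Theorem~\ref{meanThm}.

Corollary~\ref{GK} follows at once. In the coordinates \eqref{coords}, $\ell(D;\mathbf a)$ counts the points in the box $I_{\mathbf a}\times[-1,0]$, which has measure $\int_{I_{\mathbf a}}du/(1+u)$, and $m(\cR)=\log2$. By \eqref{cD}, both errors in the corollary are $O(\Delta(D))$. Its last sentence follows from Theorem~\ref{meanThm} by Chebyshev's inequality on dyadic ranges of $D$.

\subsection{The upper bound}
We begin with an estimate for smooth functions. All norms are $L^2$-norms.

\begin{lemma}\label{smooth}
For $\Phi\in C_c^\infty(\Gamma\backslash G)$,
\[
|P_D^0(\Phi)|^2\ll\sqrt D\,V_\delta(D)\,\|\Phi\|^{1-2\delta}\big(\|\Phi\|+\|\Omega\Phi\|\big)^{1+\delta}\big(\|\Phi\|+\|\Theta\Phi\|\big)^\delta.
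\]
\end{lemma}
\begin{proof}
The measure $P_D$ has compact support, so we may apply it to \eqref{spectral} term by term. The constant term contributes $c_D\int\Phi\,dg$. By Cauchy--Schwarz and Lemma~\ref{allweights},
\[
|P_D^0(\Phi)|^2\ll\sqrt D\,V_\delta(D)\int\sum_{|n|\geq n_\pi}|\langle\Phi,\varphi_{\pi,n}\rangle|^2(1+|\nu_\pi|)^{1+\delta}(1+|n|)^\delta\,d\pi.
\]
The last weight is the geometric mean of $1$, $(1+|\nu_\pi|)^2$ and $(1+|n|)^2$ with exponents $\frac12-\delta$, $\frac{1+\delta}2$ and $\frac\delta2$. We finish with H\"older's inequality and Parseval's identity for $\Phi$, $\Omega\Phi$ and $\Theta\Phi$.
\end{proof}

\begin{setting}\label{setBump}
A smooth function $F$ on $\R$ is a \emph{bump of scale} $T\geq1$ if $|F|\leq1$, $F'\ll T$, and its support has measure $O(1/T)$, with absolute constants. We consider products
\[
(F_1\otimes F_2)(u,v)=F_1(u)F_2(v),
\]
where $F_1$ is supported in $[-\frac14,\frac54]$ and $F_2$ is supported in $[-\frac54,\frac14]$. On this square $uv\leq\frac5{16}$, so \eqref{coords} makes $F_1\otimes F_2$ a function on $Y$.
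\end{setting}

\begin{lemma}\label{bump}
If $F_1$ and $F_2$ are as in Setting~\ref{setBump}, with scales $T_1$ and $T_2$, then
\[
E_D(F_1\otimes F_2)\ll D^{\frac14}V_\delta(D)^{\frac12}(T_1T_2)^\delta.
\]
\end{lemma}
\begin{proof}
Fix $\psi\in C_c^\infty(-1,1)$ with $\int\psi=1$, and put $\phi(g(u,v,t))=F_1(u)F_2(v)\psi(t)$. With $\Phi$ as in \eqref{unfold}, we have $E_D(F_1\otimes F_2)=P_D^0(\Phi)$.

The support of $\phi$ has measure $O(1/(T_1T_2))$ and lies in a fixed compact set. By \eqref{fields}, $\Omega$ is a combination of the operators $\partial_u^i\partial_v^j\partial_t^l$ with $i,j\leq1$ and $l\leq2$, and the coefficients are bounded on that set. Hence
\[
\Omega\phi\ll T_1T_2,\qquad\Theta\phi\ll T_1+T_2\ll T_1T_2.
\]
The sum defining $\Phi$ has $O(1)$ non-zero terms at each point, and it commutes with $\Omega$ and $\Theta$. Therefore
\[
\|\Phi\|\ll(T_1T_2)^{-\frac12},\qquad\|\Omega\Phi\|+\|\Theta\Phi\|\ll(T_1T_2)^{\frac12}.
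\]
Lemma~\ref{smooth} now gives $|P_D^0(\Phi)|^2\ll\sqrt D\,V_\delta(D)(T_1T_2)^{2\delta}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upperProp}]
As is customary in discrepancy theory since Roth \cite{Roth}, we decompose dyadically in each variable separately. Let $B=I_1\times I_2$ in the coordinates $(u,v)$, with $I_1\subset[0,1]$ and $I_2\subset[-1,0]$. For $i=1,2$ and $j\geq2$, choose smooth functions
\[
0\leq F_{i,j}^-\leq\mathbf 1_{I_i}\leq F_{i,j}^+\leq1,\qquad(F_{i,j}^\pm)'\ll2^j,
\]
which agree with $\mathbf 1_{I_i}$ outside the $2^{-j}$-neighborhoods of the endpoints of $I_i$. Products of two smoothed step functions have these properties, whatever the length of $I_i$.

Put $K_{i,2}^\pm=F_{i,2}^\pm$, and $K_{i,j}^\pm=F_{i,j}^\pm-F_{i,j-1}^\pm$ for $j\geq3$. Each $K_{i,j}^\pm$ is a bump of scale $2^j$, supported as in Setting~\ref{setBump}. Choose $J$ with $D\leq2^J<2D$. By Lemma~\ref{bump},
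\[
E_D(F_{1,J}^\pm\otimes F_{2,J}^\pm)=\sum_{2\leq j_1,j_2\leq J}E_D(K_{1,j_1}^\pm\otimes K_{2,j_2}^\pm)\ll D^{\frac14+2\delta}V_\delta(D)^{\frac12}.
\]
The function $\mathbf 1_B$ lies between the two products $F_{1,J}^\pm\otimes F_{2,J}^\pm$, and each of them has integral $m(B)+O(1/D)$. Since $c_D\ll D$, the proposition follows.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Proposition~\ref{lowerProp}]
We use the Koksma--Hlawka argument together with a continuous partition of unity. Let $\varphi=\varphi_{\pi,n_\pi}$. Fix $\chi\in C_c^\infty(G)$ with $\int\chi\,dg=1$, supported where $0<u<1$, $-1<v<0$ and $|t|<1$. For $h\in G$ put
\[
\Phi_h(g)=\varphi(g)\sum_{\gamma\in\Gamma}\chi(h^{-1}\gamma g).
\]
Then $\int_{\Gamma\backslash G}\Phi_h(g)\,dh=\varphi(g)$. Since $\varphi$ is bounded and has mean zero, Fubini's theorem gives
\begin{equation}\label{partition}
P_D(\varphi)=\int_{\Gamma\backslash G}P_D^0(\Phi_h)\,dh.
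\end{equation}
By \eqref{unfold}, $P_D^0(\Phi_h)=E_D(F_h\circ h^{-1})$, where
\[
F_h(u,v)=\int_\R\chi\big(g(u,v,t)\big)\,\varphi\big(h\,g(u,v,t)\big)\,dt.
\]
This function is smooth and supported in the interior of $\cR$. Hence
\[
F_h=\int_0^1\int_{-1}^0(\partial_u\partial_vF_h)(u_0,v_0)\,\mathbf 1_{[u_0,1]\times[v_0,0]}\,dv_0\,du_0.
\]
A cusp form and its derivatives decay rapidly, so $\partial_u\partial_vF_h\ll_\pi\hgt(h)^{-1}$. Lemma~\ref{transfer} then gives $P_D^0(\Phi_h)\ll_\pi\Delta(D)$, uniformly in $h$. By \eqref{partition}, $P_D(\varphi)\ll_\pi\Delta(D)$. The proposition now follows from \eqref{bottom}.
\end{proof}

\subsection{Non-fundamental discriminants}
\begin{proof}[Proof of Theorem~\ref{orderThm}]
Let $T_p$ be the Hecke operator on $\Gamma\backslash G$, written as a sum over $p+1$ cosets. Then $T_p\varphi_{\pi,n}=p^{1/2}\lambda_\pi(p)\varphi_{\pi,n}$. The normalized eigenvalues satisfy $\lambda_\pi(l)\ll l^{7/64+\ep}$ uniformly in $\pi$, by the bounds of Deligne and of Kim and Sarnak \cite{Kim}. For every non-square discriminant $d>0$ we have the classical relation (see \cite{Zagier})
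\[
P_d\circ T_p=P_{dp^2}+\Big(\frac dp\Big)P_d+p\,P_{d/p^2},
\]
where the last term is omitted unless $d/p^2$ is a discriminant. It expresses the following count. For an integral form $Q$ of discriminant $dp^2$, the number of sublattices of index $p$ on which $Q$ is divisible by $p^2$ is $1$, $1+(\frac dp)$ or $p+1$, according as $p\nmid Q$, $p\,\|\,Q$ or $p^2\mid Q$.

Solving this recurrence gives
\[
P_{Df^2}(\varphi_{\pi,n})=P_D(\varphi_{\pi,n})\sum_{l\mid f}\mu(l)\chi_D(l)\Big(\frac fl\Big)^{\frac12}\lambda_\pi\Big(\frac fl\Big)\ll f^{\frac{39}{64}+\ep}\,|P_D(\varphi_{\pi,n})|.
\]
Applied to the constant function, the recurrence gives $c_{Df^2}\ll c_Df^{1+\ep}\ll Df^2$.

Consequently Lemmas~\ref{smooth} and \ref{bump} hold for the discriminant $Df^2$, with $\sqrt D\,V_\delta(D)$ multiplied by $f^{\frac{39}{32}+\ep}$. We repeat the proof of Proposition~\ref{upperProp} with $2^J\asymp Df^2$ and obtain
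\[
\Delta(Df^2)\ll1+(Df^2)^{2\delta}D^{\frac14}f^{\frac{39}{64}+\ep}V_\delta(D)^{\frac12}.
\]
Lemma~\ref{Vindividual} completes the proof.
\end{proof}

\end{document}
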